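\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inte}{int}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{notn}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{claim}[prop]{Claim}
\numberwithin{equation}{section}

\begin{document}

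\title{A Zariski-van~Kampen theorem for the homotopy type and the smooth type
of hypersurface complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reconstruct the whole homotopy type of the complement of a hypersurface
of~$\PP^{n+1}$, $n\geq2$, with arbitrary singularities, from a generic
hyperplane section and the homotopy variation operators on its affine part. The
same operators determine the complement up to diffeomorphism when $n$~is odd or
the fundamental group of this affine part has no element of order two, in
particular whenever the singularities are isolated.
\end{abstract}

\section{Introduction}

For a plane algebraic curve, the monodromy of a generic pencil of lines is known
to give three increasingly precise pieces of information. It gives the
fundamental group of the complement, by the theorem of Zariski and van~Kampen.
It gives the homotopy type of the affine complement, by a theorem of
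Libgober~\cite{Li86}. Finally it gives the topology of the embedding, by work of
Kulikov and Teicher~\cite{KT} and Carmona~\cite{Car}.

In higher dimensions the first of these statements has been much studied.
Libgober~\cite{Li94} computed $\pi_n(\CC^{n+1}-V)$, for a hypersurface~$V$ with
isolated singularities, by means of monodromy and degeneration operators.
Ch\'eniot~\cite{Ch96} proved a homology theorem for non-singular
quasi-projective varieties in terms of variation operators. Ch\'eniot and
Libgober~\cite{CL} then showed that, if $V\subset\PP^{n+1}$ has isolated
singularities, $n\geq2$ and $L$~is a generic member of the pencil,
\begin{equation}
\label{CL}
 \pi_n(\PP^{n+1}-V)\simeq\pi_n(L-L\cap V)\Big/\sum_i\im\Vv_i,
\end{equation}
where the~$\Vv_i$ are homotopy variation operators. Ch\'eniot and
Eyral~\cite{CE} defined these operators in general and conjectured the analogue
of~\eqref{CL} for non-singular quasi-projective varieties. Tib\u ar~\cite{Ti}
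proved a theorem of this kind for possibly non-generic pencils, with other
variation maps. Recently Hamm~\cite{Ha26} obtained semi-local versions, with a
view to the conjecture of~\cite{CE}. Each of these statements describes one
group, the first one which a hyperplane section fails to preserve.

Our aim is to recover the complement itself. Let $V\subset\PP^{n+1}$, $n\geq2$,
be any hypersurface. Take a pencil~$(L_t)$ whose axis~$M$ is transverse to a
Whitney stratification of~$V$, with special members $L_{t_1},\dots,L_{t_N}$ and
generic members $L_0$, $L_\infty$. Put
\[
 X=\PP^{n+1}-V,\quad F=X\cap L_0,\quad Y=X-L_\infty,\quad Y_t=Y\cap L_t,
\]
and $\Pi=\pi_1(F)$, $\Gamma=\pi_1(Y_0)$. Let $B\subset Y_0$ be a punctured tube
along the axis (section~\ref{s:fibres}). The $\ZZ\Gamma$-module
$\Cc=H_n(Y_0,B;\ZZ\Gamma)$ is free of rank $r=(-1)^n\chi(Y_0)$. A good system of
loops gives \emph{affine variation operators}
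\[
 \Ww_i\colon\Cc\longrightarrow\pi_n(Y_0),\qquad1\leq i\leq N,
\]
which lift the~$\Vv_i$. The $i$-th monodromy acts on~$\Cc$ by $T_i=\id+j\Ww_i$,
where $j\colon\pi_n(Y_0)\to\Cc$ is the natural map. We prove the two following
results (Theorems \ref{t:A} and~\ref{t:B} below).

\begin{theoA}
Each $\im\Ww_i$ is a free $\ZZ\Gamma$-module, of rank
$\mu_i=r-(-1)^n\chi(Y_{t_i})$. Let
\[
 \rho\colon\Cc\to\bigoplus_{i=1}^N\im\Ww_i,\qquad
 \rho(z)=\bigl(\Ww_iT_{i-1}\cdots T_1z\bigr)_{1\leq i\leq N}.
\]
Then $P=\ZZ\Pi\otimes_{\ZZ\Gamma}\coker\rho$ is a free $\ZZ\Pi$-module of rank
$\sum\mu_i-r$, and summation induces a homomorphism $\sigma\colon P\to\pi_n(F)$.
For any basis $(b_k)$ of~$P$, the space~$X$ is homotopy equivalent, relative
to~$F$, to $F$~with $(n+1)$-cells attached along the~$\sigma(b_k)$.
\end{theoA}

\begin{theoB}
Suppose that the affine variation operators of two hypersurfaces $V$ and~$V'$
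are conjugate (Definition~\ref{d:conj}). If $n$~is odd, or if $\Gamma$~has no
element of order two, then $\PP^{n+1}-V$ and $\PP^{n+1}-V'$ are diffeomorphic.
\end{theoB}

Formula~\eqref{CL} is what Theorem~A says in degree~$n$. Under the hypotheses
of~\cite{CL} one has $\Gamma=\ZZ$, so that Theorem~B applies with no further
condition. Its hypothesis concerns only homomorphisms of modules: the geometric
monodromies are not assumed to be isotopic. When $n$~is even and $\Gamma$~has
$2$-torsion we obtain a homotopy equivalence, and we do not know whether there
is a diffeomorphism.

Two points need new arguments. The first is that a variation operator does not
forget any of the cells which appear at a special member of the pencil. This is
false for~$\Vv_i$ (Remark~\ref{r:cone}), and we prove it for~$\Ww_i$ with
Novikov homology. For earlier uses of Novikov homology, and of the Morse theory
of a defining polynomial, on hypersurface complements, see~\cite{KP,FM}. The
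second is that homotopy classes of variations determine a handlebody which
carries all the topology of~$X$. The tube maps and Gysin sequences used along
the way are those of~\cite{Ch96,CL}, with local coefficients.

Section~\ref{s:prelim} describes the members of the pencil near the axis.
Monodromies and variation operators are set up in sections \ref{s:monodr}
and~\ref{s:var}. Section~\ref{s:image} identifies the image of a variation
operator. The two theorems are proved in sections \ref{s:homotopy}
and~\ref{s:smooth}.

\begin{notn}
We keep the notation above and put $A=X\cap M$ and $\Lambda=\ZZ\Gamma$. The
homology of a subspace of~$Y$ with coefficients in~$\Lambda$ is the homology of
its preimage in the universal cover of~$Y$. The same convention holds for $X$
and~$\ZZ\Pi$. A continuous map~$\phi$ induces $\phi_*$ in homology and $\phi_\#$
in homotopy. Throughout, $n\geq2$.
\end{notn}

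\section{Preliminaries}
\label{s:prelim}

\subsection{General setup}
\label{s:setup}

Fix an algebraic Whitney stratification of~$V$ and an $(n-1)$-plane~$M$
transverse to its strata. All but finitely many hyperplanes through~$M$ are
transverse to the strata (cf.~\cite[section~1]{CE}). Let $t_1,\dots,t_N$ include
the parameters of the exceptional ones, and let $t_0$~be another parameter.

Choose closed semi-algebraic disks $D_i\subset\PP^1$ with $t_i\in\inte D_i$ and
$t_0\in\partial D_i$, meeting pairwise only at~$t_0$. Take coordinates
$(x:u:v)$, $x\in\CC^n$, in which
\[
 M=\{u=v=0\},\qquad L_t=\{v=tu\},\qquad t_0=0,\qquad
 \infty\notin\textstyle\bigcup D_i.
\]
Let $\gamma_i$~be the positive boundary loop of~$D_i$. We number these loops so
that $\gamma_1*\dots*\gamma_N$ is homotopic in $\CC-\{t_1,\dots,t_N\}$ to the
boundary loop of a semi-algebraic disk $D\supset\bigcup D_i$ with
$0\in\partial D$. This is a \emph{good system} of loops. Let $\Delta$~be a
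closed round disk centred at~$0$ with $D\subset\inte\Delta$.

Let $f(x,u,v)=0$ be a reduced equation of~$V$, of degree~$d$. Put
\[
 g(x,t)=g_t(x)=f(x,1,t),\qquad f_0(x)=f(x,0,0).
\]
By transversality $f_0\neq0$. We have $Y=\{g\neq0\}\subset\CC^n\times\CC$ and
$Y_t=\{g_t\neq0\}\subset\CC^n$. The part of~$Y$ above $S\subset\CC$ is denoted
by~$Y_S$.

\begin{claim}
\label{c:cells}
Up to homotopy, $X$~is obtained from~$F$, and $Y$ from~$Y_0$, by attaching
finitely many $(n+1)$-cells. Hence $\pi_1(X)=\Pi$, $\pi_1(Y)=\Gamma$ and
\[
 \pi_{n+1}(X,F)=H_{n+1}(X,F;\ZZ\Pi),\qquad
 \pi_{n+1}(Y,Y_0)=H_{n+1}(Y,Y_0;\Lambda).
\]
\end{claim}

\begin{proof}
The complement of a hypersurface of~$\PP^{n+1}$ is obtained from its generic
hyperplane section by attaching finitely many $(n+1)$-cells
\cite[Theorem~1]{DP}. By Thom's isotopy lemma this holds for any hyperplane
transverse to a Whitney stratification. Apply it to $V$ and to $V\cup L_\infty$,
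then use the relative Hurewicz theorem in the universal covers.
\end{proof}

Let $\Omega=\{(u,v)\mid|u|\leq1,\ v\in\Delta\}$.

\begin{claim}
\label{c:ineq}
(i) There are constants $c,R_0>0$ such that, if $|x|\geq R_0$, $(u,v)\in\Omega$
and $f(x,u,v)\neq0$, then $\partial_xf\neq0$ and
\[
 |\partial_uf|+|\partial_vf|\leq c\,|\partial_xf|,\qquad
 d\,|f|\leq(|x|+c)\,|\partial_xf|.
\]
(ii) If $g(x,t)=0$ and $t\notin\{t_1,\dots,t_N\}$, then at the points of~$Y$
near $(x,t)$ we have $\partial_xg\neq0$, and $|\partial_tg|/|\partial_xg|$ is
bounded.
\end{claim}

\begin{proof}
A Whitney stratification of the zero set of a holomorphic function on a manifold
satisfies Thom's condition: at a point of a stratum, every limit of tangent
hyperplanes to the nearby levels contains the tangent space of the stratum
\cite{BMM,Pa}. So such a limit cannot contain a linear subspace transverse to
the stratum. This gives~(ii).

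By Euler's formula the differential of~$f$ does not vanish where $f\neq0$.
Suppose that the first inequality of~(i) fails for all $c$ and~$R_0$. Dividing
by~$|x|$, we get points tending to some $(x,0,0)\neq0$, at which the tangent
hyperplanes to the levels of~$f$ tend to a hyperplane containing $\{u=v=0\}$. If
$f_0(x)\neq0$ this contradicts Euler's formula. If $f_0(x)=0$ it contradicts
Thom's condition for the cone over~$V$. The second inequality follows from the
first and Euler's formula, after increasing~$c$.
\end{proof}

Where $\partial_xf\neq0$, a tangent vector~$w$ to the space of the parameters
$(u,v)$ has the lift
\begin{equation}
\label{lift}
 w-(\partial_wf)\,\overline{\partial_xf}\big/|\partial_xf|^2,
\end{equation}
along which $f$~is constant. In the regions of Claim~\ref{c:ineq} its second
term is bounded by a constant multiple of~$|w|$.

\subsection{The affine members of the pencil}
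\label{s:fibres}

Fix $E$ greater than the maximum of~$|f|$ on $\{|x|\leq R_0\}\times\Omega$ and
put $U_t=\{|g_t|\geq E\}$ for $t\in\Delta$.

\begin{lem}
\label{l:morse}
(i) For $t\in\Delta$, the function~$g_t$ has finitely many critical points
in~$Y_t$, and none in~$U_t$. If $\eta>0$ is a regular value of~$|g_t|$, then
$Y_t$~is obtained from $\{|g_t|\geq\eta\}$, up to homotopy, by attaching
$n$-cells. Their number is the sum of the Milnor numbers of the critical points
with $0<|g_t|<\eta$.

(ii) The cells of $(Y_0,U_0)$ are given by disjoint proper smooth embeddings
$\alpha_1,\dots,\alpha_r\colon\RR^n\to Y_0$. Outside a compact set,
$|f_0(x)|/|x|^d$ has a positive lower bound on their images.
\end{lem}

\begin{proof}
The critical points in~$Y_t$ satisfy $|x|<R_0$, and $g_t$~has finitely many
critical values. So they form a compact analytic set, which is finite. Away from
them consider
\[
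 \zeta=d\,g_t\,\overline{\partial_xg_t}\big/|\partial_xg_t|^2.
\]
Along~$\zeta$ the function $\log|g_t|$ increases at the constant rate~$d$, and
$|\zeta|\leq|x|+c$ for $|x|\geq R_0$. Near each critical point add to $\log g_t$
a small generic linear form, with a cutoff, and take the real part. This gives a
Morse function whose critical points have index~$n$ and are counted by the
Milnor numbers. It has a gradient-like field equal to~$\zeta$ outside a compact
subset of $Y_t-U_t$. The two estimates on~$\zeta$ show that this field is
complete and that the usual deformation arguments of Morse theory apply. This
proves~(i).

Choose the field so that ascending and descending manifolds are transverse. As
all indices are equal, no trajectory joins two critical points. The ascending
manifolds are therefore disjoint properly embedded copies of~$\RR^n$. In~$U_0$,
the function $\log(|x|+c)$ increases along~$\zeta$ at rate at most~$1$. Hence
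$|g_0|/(|x|+c)^d$ does not decrease, and it has a positive lower bound on the
ends of these manifolds. Since $g_0-f_0=O(|x|^{d-1})$, we get~(ii).
\end{proof}

Choose $\varepsilon>0$ smaller than the bound in~(ii), and such that $|f_0|$ on
the unit sphere has no critical value in $(0,\varepsilon]$. Put
\[
 B=\{x\in\CC^n\mid|x|>R,\ |f_0(x)|>\varepsilon|x|^d\},
\]
with $R$~so large that $|f|>E$ on $\overline B\times\Omega$. Then
$B\times\Delta\subset Y$, and each~$\alpha_k$ lies in~$B$ outside a compact set.
The base point~$e$ is taken in~$B$. Let $A_\varepsilon\subset A$ be defined by
$|f_0(x)|>\varepsilon|x|^d$. This inclusion is a homotopy equivalence, and
$B^+=B\cup A_\varepsilon\subset F$ is an open disk bundle over~$A_\varepsilon$.

\begin{lem}
\label{l:B}
For $t\in\Delta$, the inclusion $B\subset U_t$ is a homotopy equivalence. Hence
$Y_t$~is obtained from~$B$, up to homotopy, by attaching $(-1)^n\chi(Y_t)$ cells
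of dimension~$n$. With coefficients in~$\ZZ\Pi$, inclusions induce isomorphisms
\begin{equation}
\label{excision}
 H_*(Y_0,B)\simeq H_*(F,B^+)\simeq H_*(F,A_\varepsilon)\simeq H_*(F,A).
\end{equation}
\end{lem}

\begin{proof}
Integrating~\eqref{lift} along the segments issuing from $0\in\Omega$
trivializes the family $\{|f(\,\cdot\,,u,v)|\geq E\}$ over~$\Omega$. This family
contains $B\times\Omega$, so it is enough to consider $(u,v)=(0,0)$. There,
radial projection reduces the inclusion to that of $\{|f_0|>\varepsilon\}$ in
$\{f_0\neq0\}$ on the unit sphere, which is a homotopy equivalence by the choice
of~$\varepsilon$. The count of cells follows from Lemma~\ref{l:morse} and
$\chi(B)=0$.

By the Thom isomorphisms along $A_\varepsilon$ and~$A$, the map
$H_*(B^+,B)\to H_*(F,Y_0)$ is bijective. This is equivalent to the first
isomorphism of~\eqref{excision}. The other two come from homotopy equivalences.
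\end{proof}

In particular $B$~is connected, $\pi_1(B)\to\Gamma$ is onto,
$\Cc=H_n(Y_0,B;\Lambda)$ is free with basis $[\alpha_1],\dots,[\alpha_r]$, and
the Hurewicz map $\pi_n(Y_0,B)\to\Cc$ is onto.

\section{Monodromies}
\label{s:monodr}

We need monodromies which are smooth and which fix~$B$.

\begin{lem}
\label{l:conn}
Over $\Delta-\{t_1,\dots,t_N\}$, the projection $t\colon Y\to\CC$ has a smooth
connection with parallel transport defined along every path. The transport is
the identity on~$B$. Extended by the identity on~$A$, it gives a continuous
family of homeomorphisms between the sections $X\cap L_t$.
\end{lem}

\begin{proof}
In $L_0\times(\Delta-\{t_1,\dots,t_N\})$ consider the closed set
$Z=\{f(x,u,tu)=0\}$. By Claim~\ref{c:ineq} it has a neighbourhood in which, at
the points of~$Y$, the second term of~\eqref{lift} is defined and locally
bounded. We may take this neighbourhood disjoint from the closure of
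$B\times\Delta$. Multiply that term by a cutoff function supported in the
neighbourhood and equal to~$1$ near~$Z$. This defines the connection.

Above a compact path, horizontal curves have uniformly bounded speed in~$\CC^n$,
and $g$~is constant along them near~$Z$. So they can neither go to infinity nor
reach~$Z$. A bounded displacement of~$\CC^n$ extends continuously by the
identity at infinity.
\end{proof}

Let $h_i$~be the transport along~$\gamma_i$. It is a homeomorphism of~$F$,
smooth on~$Y_0$, which fixes $A\cup B$ pointwise. Its isotopy class relative to
$A\cup B$ does not change when the cutoff function is changed, since these
functions form a convex set, or when the loop is deformed. It is a geometric
monodromy in the sense of~\cite{CL,CE}.

As $\Delta$~may be taken arbitrarily large, $Y$~is a fibre bundle over
$\CC-\{t_1,\dots,t_N\}$. Retracting $\CC$ onto $\bigcup D_i$ and using excision,
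we get, for all local coefficients on~$Y$,
\begin{equation}
\label{sum}
 H_*(Y,Y_0)=H_*(Y_D,Y_0)=\bigoplus_{i=1}^NH_*(Y_{D_i},Y_0).
\end{equation}
We put $\Phi_i=H_{n+1}(Y_{D_i},Y_0;\Lambda)$. By Claim~\ref{c:cells},
$\bigoplus\Phi_i=\pi_{n+1}(Y,Y_0)$.

\section{The variation operators}
\label{s:var}

If two maps $a,a'$ from an $n$-disk to a space agree on the boundary, we write
$\delta(a',a)$ for the class of the sphere obtained by gluing~$a'$ to~$a$ with
the orientation of~$a$ reversed. It vanishes exactly when they are homotopic
relative to the boundary. Ch\'eniot and Eyral define
\[
 \Vv_i\colon\pi_n(F,A)\to\pi_n(F),\qquad[a]\mapsto\delta(h_ia,a),
\]
and show that this is the operator of~\cite{CL} when the singularities are
isolated \cite[sections 4 and~5]{CE}. We apply the same construction to
$(Y_0,B)$.

Transport along~$\gamma_i$ is a map of pairs
\[
 (Y_0,B)\times([0,1],\{0,1\})\longrightarrow(Y_{D_i},\,Y_0\cup(B\times D_i)),
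\]
and $Y_0\cup(B\times D_i)$ retracts by deformation onto~$Y_0$. Taking products
with $[0,1]$ gives a $\Lambda$-linear \emph{tube map}
$\tau_i\colon\Cc\to\Phi_i$. Let $a$~be an $n$-disk in~$Y_0$ with boundary
in~$B$. After the retraction, the boundary of the cylinder over~$a$ consists of
$a$, $h_ia$ and a stationary lateral part. So, with the appropriate orientation,
its class in $\pi_n(Y_0)$ is $\delta(h_ia,a)$.

\begin{dfn}
The \emph{affine variation operator} associated with~$\gamma_i$ is the
composition
\[
 \Ww_i\colon\Cc\xrightarrow{\ \tau_i\ }\Phi_i\subset\pi_{n+1}(Y,Y_0)
 \xrightarrow{\ \partial\ }\pi_n(Y_0).
\]
It is characterized by $\Ww_i[a]=\delta(h_ia,a)$.
\end{dfn}

The last formula shows that $\Ww_i$~is unchanged when $B$~is replaced by a
smaller tube of the same kind. It also shows that $h_i$~acts on~$\Cc$ by
$T_i=\id+j\Ww_i$. Cutting a tube above $\gamma_1*\dots*\gamma_N$ into
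$N$~pieces, we see that the tube map of~$\partial D$ is, in the
decomposition~\eqref{sum},
\begin{equation}
\label{bigtube}
 \tau_{\partial D}(z)=\bigl(\tau_iT_{i-1}\cdots T_1z\bigr)_{1\leq i\leq N}.
\end{equation}

The transport fixes $B^+$ and~$A$, so tube maps are also defined for the other
pairs in~\eqref{excision}, and they commute with those isomorphisms. As above,
$\Vv_i$~is the composition of the surjective Hurewicz map
$\pi_n(F,A)\to H_n(F,A;\ZZ\Pi)=\ZZ\Pi\otimes_\Lambda\Cc$, of the tube map and of
the boundary. Since $\Gamma\to\Pi$ is onto, it follows that
\begin{equation}
\label{images}
 \im\Vv_i\ \text{ is the image of }\ \im\Ww_i\ \text{ in }\ \pi_n(F).
\end{equation}
Here the base point is moved to~$A$ inside~$B^+$.

\section{Degeneration and the image of a variation operator}
\label{s:image}

This section is devoted to the following result.

\begin{prop}
\label{p:image}
The boundary map induces an isomorphism $\Phi_i\simeq\im\Ww_i$. This module is
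free of rank $\mu_i=r-(-1)^n\chi(Y_{t_i})$.
\end{prop}

It rests on two lemmas. The map~$\kappa$ in the proof of the first is a relative
form of the degeneration operator of~\cite{Li94}.

\begin{lem}
\label{l:onto}
The map~$\tau_i$ is onto and $\Phi_i$~is free of rank~$\mu_i$.
\end{lem}

\begin{proof}
Coefficients are in~$\Lambda$. Consider the triple
\[
 Y_{D_i}\ \supset\ Y^*=Y_{D_i-\{t_i\}}\cup(B\times D_i)\ \supset\
 Y^\flat=Y_0\cup(B\times D_i).
\]
Excise $B\times\{t_i\}$ and retract $D_i-\{t_i\}$ onto~$\partial D_i$. As in the
Wang sequence, the tube construction then gives an isomorphism
$\Cc\simeq H_{n+1}(Y^*,Y^\flat)$. The fibre~$Y_{t_i}$ is a closed complex
submanifold of codimension one and $B$~is open in it. So the Thom isomorphism
gives $H_k(Y_{D_i},Y^*)\simeq H_{k-2}(Y_{t_i},B)$. The sequence of the triple
becomes
\[
 H_n(Y_{t_i},B)\xrightarrow{\ \kappa\ }\Cc\xrightarrow{\ \tau_i\ }\Phi_i
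 \longrightarrow H_{n-1}(Y_{t_i},B).
\]
The last group vanishes by Lemma~\ref{l:B}, so $\tau_i$~is onto.

To compute~$\kappa$, take $0<\eta<E$ smaller than the moduli of all non-zero
critical values of~$g_{t_i}$, and put $G_t=\{|g_t|\geq\eta\}$. By
Lemma~\ref{l:morse}, $G_{t_i}\subset Y_{t_i}$ is a homotopy equivalence. For $t$
in a small disk~$D'$ about~$t_i$, the lift~\eqref{lift} is defined and bounded
where $|g|$~is close to~$\eta$. This follows from compactness for $|x|\leq R_0$
and from Claim~\ref{c:ineq} for $|x|\geq R_0$. Cutting off its second term by a
function of~$|g|$, we trivialize the family~$(G_t)$ over~$D'$, by the identity
on~$B$.

The Thom isomorphism sends a relative cycle~$z$ of $(G_{t_i},B)$ to
$z\times D'$, whose boundary is, up to sign, the tube $z\times\partial D'$.
Hence, after transport to a point $t\in\partial D'$, the map~$\kappa$ is up to
sign the map $H_n(G_t,B)\to H_n(Y_t,B)$ induced by inclusion. As
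$H_{n-1}(G_t,B)=0$, its cokernel is $H_n(Y_t,G_t)$. By Lemma~\ref{l:morse} this
is free, of rank $(-1)^n(\chi(Y_t)-\chi(G_t))=\mu_i$.
\end{proof}

\begin{lem}
\label{l:novikov}
We have $H_{n+1}(Y_{D_i};\Lambda)=0$.
\end{lem}

\begin{proof}
Let $\nu\colon\Gamma\to\ZZ$ be induced by $g\colon Y\to\CC^*$. The Novikov
ring~$\hat\Lambda$ consists of the formal sums $\sum n_\omega\omega$,
$\omega\in\Gamma$, having for each~$k$ only finitely many terms with
$\nu(\omega)\leq k$. For a small open disk~$D'$ about~$t_i$, the inclusion
$Y_{D'}\subset Y_{D_i}$ is a homotopy equivalence. The manifolds $Y_{D'}$
and~$Y_{t_i}$ are Stein, so they have the homotopy type of complexes of
dimension at most $n+1$ and~$n$. Thus
$H_{n+2}(Y_{D_i};\hat\Lambda/\Lambda)=0$, so that $H_{n+1}(Y_{D_i};\Lambda)$
injects into $H_{n+1}(Y_{D_i};\hat\Lambda)$. It is then enough to prove that
\begin{equation}
\label{nov}
 H_*(Y_{t_i};\hat\Lambda)\longrightarrow H_*(Y_{D_i};\hat\Lambda)
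 \quad\text{is bijective.}
\end{equation}

Let $\Ll$~be the local system $\mathrm{Hom}_\ZZ(\hat\Lambda,\QQ/\ZZ)$ on~$Y$. As
$H^k(\,\cdot\,;\Ll)=\mathrm{Hom}(H_k(\,\cdot\,;\hat\Lambda),\QQ/\ZZ)$, we may
prove~\eqref{nov} for cohomology with coefficients in~$\Ll$. Consider the open
embeddings $\iota\colon Y\to L_0\times\CC$ and
$\iota'\colon Y_{t_i}\to L_0\times\{t_i\}$. We claim that the restriction
morphism
\[
 (R\iota_*\Ll)|_{L_0\times\{t_i\}}\longrightarrow R\iota'_*(\Ll|_{Y_{t_i}})
\]
is an isomorphism. We check it on the stalk at each point $(p,t_i)$.

If $p\in Y_{t_i}$ there is nothing to prove.

Suppose that $p\in\CC^n$ and $g_{t_i}(p)=0$. By Milnor's fibration
theorem~\cite{Mi}, the trace on~$Y$ of a small ball about $(p,t_i)$ is homotopy
equivalent to the mapping torus of a self-equivalence of a finite complex, and
the projection to the circle induces~$\nu$. Its chain complex over~$\hat\Lambda$
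is therefore the cone of a map $1-\theta$, where the entries of the matrices
of~$\theta$ are supported in $\nu^{-1}(1)$. The series $\sum\theta^k$ converges
and inverts $1-\theta$. So the left-hand stalk is zero. The same argument
for~$g_{t_i}$ shows that the right-hand stalk is zero.

Suppose that $p\in M$. For $|x|$ large, integrate~\eqref{lift} along the radii
of~$D'$. This trivializes~$Y$ near $M\times\{t_i\}$ and moves~$x$ by at most
$c\,|t-t_i|$. Let $O$~run through the neighbourhoods of~$p$ in~$L_0$ and let
$D'$~shrink. The images of the products $(O\cap Y_{t_i})\times D'$ are then
cofinal among the traces on~$Y$ of the neighbourhoods of $(p,t_i)$. Each of them
retracts onto $O\cap Y_{t_i}$, so the stalks agree.

The claim is proved. Since $L_0$~is compact, proper base change gives
$\varinjlim_{D'}H^*(Y_{D'};\Ll)\simeq H^*(Y_{t_i};\Ll)$. The direct system is
constant, and \eqref{nov} follows.
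\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:image}]
By Lemma~\ref{l:onto}, $\partial(\Phi_i)=\im\Ww_i$. The composition of
$\partial\colon\Phi_i\to\pi_n(Y_0)$ with the Hurewicz map to $H_n(Y_0;\Lambda)$
is the homology boundary of $(Y_{D_i},Y_0)$. It is injective by
Lemma~\ref{l:novikov}.
\end{proof}

\section{A Zariski-van~Kampen theorem for the homotopy type}
\label{s:homotopy}

\begin{theo}
\label{t:A}
Let $V\subset\PP^{n+1}$, $n\geq2$, be any hypersurface, with a pencil and a good
system of loops as in section~\ref{s:setup}.
\begin{enumerate}
\item[(i)] The $\Lambda$-module $\im\Ww_i$ is free of rank~$\mu_i$. Relative
to~$Y_0$, the space~$Y$ is homotopy equivalent to $Y_0$~with $(n+1)$-cells
attached along arbitrary bases of $\im\Ww_1,\dots,\im\Ww_N$.
\item[(ii)] Let $\rho(z)=(\Ww_iT_{i-1}\cdots T_1z)_i\in\bigoplus\im\Ww_i$ and
$P=\ZZ\Pi\otimes_\Lambda\coker\rho$. Then $P$~is free of rank $\sum\mu_i-r$.
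There is an isomorphism $P\simeq\pi_{n+1}(X,F)$ under which the boundary becomes
the map $\sigma\colon P\to\pi_n(F)$ induced by summation and inclusion.
\item[(iii)] Relative to~$F$, the space~$X$ is homotopy equivalent to $F$~with
$(n+1)$-cells attached along the images by~$\sigma$ of the elements of an
arbitrary basis of~$P$.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition~\ref{p:image} and~\eqref{sum}, bases of the $\im\Ww_i$ lift to a
basis of $\pi_{n+1}(Y,Y_0)$. Representatives of this basis extend the inclusion
of~$Y_0$ to a map from the space described in~(i) to~$Y$. By
Claim~\ref{c:cells}, this map is bijective on fundamental groups and on the
homology of the universal covers. Whitehead's theorem gives~(i). In the same way
(iii)~follows from~(ii).

To prove~(ii), let $\hat X\subset X\times\PP^1$ be the blow up of~$X$ along~$A$,
let $\hat A=A\times\PP^1$, and let $\hat X_D$~be the part above~$D$. We
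identify~$F$ with the fibre above~$0$. Consider the triple
\[
 \hat X\ \supset\ \hat X_D\cup\hat A\ \supset\ F\cup\hat A,
\]
with coefficients in~$\ZZ\Pi$. All these sets are semi-algebraic, so excision
applies to them.

The blowing down map is proper, collapses $\hat A$ onto~$A$ and is a
homeomorphism elsewhere. So $H_*(\hat X,F\cup\hat A)=H_*(X,F)$.

Next, $H_*(\hat X_D\cup\hat A,F\cup\hat A)=H_*(\hat X_D,F\cup(A\times D))
=H_*(\hat X_D,F)$. By the Thom isomorphisms along $A$ and $A\times D$, the map
$H_*(F,Y_0)\to H_*(\hat X_D,Y_D)$ is bijective. Hence
$H_*(\hat X_D,F)=H_*(Y_D,Y_0)$. In degree $n+1$ this is
$\ZZ\Pi\otimes_\Lambda\bigoplus\Phi_i$.

Finally, over the closure of $\PP^1-D$, the space~$\hat X$ is a fibre bundle
having the product with fibre~$A$ as a trivial subbundle
\cite[Corollary~3.12]{Ch96}. The base is a disk, so
$H_k(\hat X,\hat X_D\cup\hat A)\simeq H_{k-2}(F,A)$, and the boundary map of the
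triple is, up to sign, the tube map of~$\partial D$. By Lemma~\ref{l:B} this
group is $\ZZ\Pi\otimes_\Lambda\Cc$ for $k=n+2$ and is zero otherwise.

Since $H_{n+2}(X,F)=0$, the sequence of the triple is
\[
 0\to\ZZ\Pi\otimes_\Lambda\Cc\xrightarrow{\pm1\otimes\tau_{\partial D}}
 \ZZ\Pi\otimes_\Lambda\bigoplus_i\Phi_i\longrightarrow\pi_{n+1}(X,F)\to0.
\]
By Proposition~\ref{p:image} and~\eqref{bigtube}, the boundary maps identify
$\tau_{\partial D}$ with~$\rho$. Hence $P\simeq\pi_{n+1}(X,F)$. This module is
free by Claim~\ref{c:cells}, and the sequence gives its rank. The second map of
the sequence is induced by $(Y,Y_0)\subset(X,F)$, so it commutes with
boundaries. This gives the description of~$\sigma$.
\end{proof}

The first assertion of the next corollary is~\eqref{CL} for arbitrary
singularities. The second is a form of it in which no degree is singled out.

\begin{coro}
We have $\pi_n(X)\simeq\pi_n(F)/\sum_i\im\Vv_i$. A continuous map~$\psi$
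from~$F$ to any space extends to~$X$ if and only if each $\psi h_i$ is homotopic
to~$\psi$ relative to~$A$.
\end{coro}

\begin{proof}
By~\eqref{images}, $\im\sigma=\sum\im\Vv_i$, which gives the first assertion. If
$\psi$~extends, composing the extension with the transport gives the homotopies.
Conversely, these homotopies imply $\psi_\#\Vv_i=0$. Hence $\psi_\#\sigma=0$ and
$\psi$~extends over the cells of Theorem~\ref{t:A}~(iii).
\end{proof}

Suppose that the singularities of~$V$ are isolated. Then $\Gamma=\ZZ$,
$\Pi=\ZZ/d\ZZ$ and the universal cover of~$F$ is $(n-1)$-connected
\cite[section~1]{Li94}. Moreover $r=(d-1)^n$, and $\mu_i$~is the sum of the
Milnor numbers of $V\cap L_{t_i}$. The reduced homology of the universal cover
of~$X$ is then $\coker\sigma$ in degree~$n$ and $\ker\sigma$ in degree $n+1$, as
$\ZZ\Pi$-modules, and is zero in other degrees. The theorem of~\cite{CL} gives
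the first of these two modules.

\begin{rem}
\label{r:cone}
Proposition~\ref{p:image} has no analogue for the~$\Vv_i$. Let $V$~be the cone
over a non-singular hypersurface of degree $d\geq2$. The only special member of
the pencil is the one through the vertex. So $\gamma_1$~is contractible in
$\PP^1-\{t_1\}$ and $\Vv_1=0$. However $\mu_1=r=(d-1)^n$, and $\Ww_1$~is
injective.
\end{rem}

\section{A Zariski-van~Kampen theorem for the smooth type}
\label{s:smooth}

Let $V'$~be a second hypersurface in the situation of section~\ref{s:setup},
with the same coordinates and the same number~$N$. Its special values and its
loops may be different. The objects attached to it are marked with a prime.

Call a diffeomorphism $\phi\colon F\to F'$ \emph{admissible} if it is joined to
the inclusion $F\subset L_0$ by a smooth isotopy of embeddings
$\phi_s\colon F\to L_0$ with $\phi_s^{-1}(M)=A$. For instance, if $V$ and~$V'$
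have the same degree and isolated singularities, any path from $V\cap L_0$ to
$V'\cap L_0$ among the non-singular hypersurfaces transverse to~$M$ gives such
a~$\phi$.

Taking $\varepsilon'$ small and then $R$~large, we have $\phi(B)\subset B'$. We
put $e'=\phi(e)$. By uniqueness of tubular neighbourhoods, $\phi\colon B\to B'$
is a homotopy equivalence. So $\phi$~identifies $\Gamma$, $\Pi$ and~$\Cc$ with
$\Gamma'$, $\Pi'$ and~$\Cc'$.

\begin{dfn}
\label{d:conj}
The affine variation operators of $V$ and~$V'$ are \emph{conjugate} if there is
an admissible~$\phi$ such that $\Ww_i'\phi_*=\phi_\#\Ww_i$ for $1\leq i\leq N$.
\end{dfn}

\begin{theo}
\label{t:B}
Suppose that $\phi$~conjugates the affine variation operators of $V$ and~$V'$.
Then $\phi$~extends to a homotopy equivalence $X\to X'$. If $n$~is odd or
$\Gamma$~has no element of order two, then $X$ and~$X'$ are diffeomorphic.
\end{theo}

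The first assertion follows from Theorem~\ref{t:A}, since $\phi$~identifies
$(P,\sigma)$ with $(P',\sigma')$. For the second we need three lemmas.

\subsection{Three lemmas of differential topology}

The role of elements of order two in the first lemma is the same as in the
Freedman-Quinn invariant of homotopic spheres in a $4$-manifold
(cf.~\cite{ST}).

\begin{lem}
\label{l:conc}
Let $Z$~be a connected oriented $2n$-manifold without boundary. Suppose that
$n$~is odd or that $\pi_1(Z)$ has no element of order two. Let
$a_0,a_1\colon\RR^n\to Z$ be proper embeddings, homotopic by a homotopy which is
stationary outside a compact set. Then there is an embedding
\[
 b\colon\RR^n\times[0,1]\longrightarrow Z\times\RR\times[0,1],
\]
sending interior to interior, such that $b(y,s)=(a_0(y),0,s)$ for $s$ near~$0$
or $|y|$~large, and $b(y,s)=(a_1(y),0,s)$ for $s$ near~$1$.
\end{lem}

\begin{proof}
Perturb the trace of the homotopy, on a compact part of the interior, to an
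immersion~$b$ with finitely many transverse double points. Its self-intersection
invariant~$\mu(b)$ lies in the quotient of $\ZZ\pi_1(Z)$ by the relations
$\omega=(-1)^{n+1}\omega^{-1}$. Up to a multiple of~$1$, the element
$\mu(b)+(-1)^{n+1}\overline{\mu(b)}$ is the equivariant intersection number
of~$b$ with a small translate of~$b$ in the $\RR$~direction
\cite[Theorem~5.2]{Wa}.

Increase the translation. The intersections stay in a compact part of the
interior and finally disappear, so this number is zero. Hence the coefficient
in~$\mu(b)$ of each $\omega$ with $\omega^2\neq1$ vanishes. If $n$~is odd and
$\omega$~has order two, its coefficient is an integer whose double vanishes. So
only the coefficient of~$1$ remains, and we cancel it by inserting local double
points. The source is simply connected and has dimension $n+1\geq3$. The Whitney
trick now removes all double points by a compactly supported deformation
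(\emph{loc.~cit.}).
\end{proof}

\begin{lem}
\label{l:frame}
Two neat embeddings of an $(n+1)$-disk in a half-space of~$\RR^{2n+2}$ which
agree on the boundary induce homotopic oriented normal framings of the boundary
sphere in~$\RR^{2n+1}$.
\end{lem}

\begin{proof}
Glue the first disk to the mirror image of the second. We get an embedding of
$S^{n+1}$ in~$\RR^{2n+2}$ whose normal bundle is classified by the difference of
the framings in $\pi_n(SO(n+1))$. For $n=2$ this group is zero. For $n\geq3$ the
bundle is trivial, because all embeddings of $S^k$ in~$\RR^m$ are isotopic when
$2m>3(k+1)$~\cite{Hae}.
\end{proof}

\begin{lem}
\label{l:engulf}
Let $W\subset X$ and $W'\subset X'$ be compact submanifolds of codimension zero
such that $(X,W)$ and $(X',W')$ are $(n+1)$-connected. Suppose that a
diffeomorphism $\Psi\colon W\to W'$ carries the kernel of
$H_{n+1}(W;\ZZ\Pi)\to H_{n+1}(X;\ZZ\Pi)$ onto the corresponding kernel for~$W'$.
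Then $X$ and~$X'$ are diffeomorphic.
\end{lem}

\begin{proof}
The variety~$X$ is affine. The squared distance from a generic point is a proper
Morse function with finitely many critical points, of index at most $n+1$. Let
$X_c$~be a large sublevel set. Its interior is diffeomorphic to~$X$, and it is a
regular neighbourhood of a polyhedron of dimension at most $n+1$.

Stallings' engulfing theorem \cite[Theorem~4.2.1]{Ru} says that, if $O$~is open
in a PL manifold~$Z$ without boundary, $(Z,O)$ is $p$-connected and
$p\leq\dim Z-3$, then an ambient isotopy moves any given compact polyhedron of
dimension at most~$p$ into~$O$. As $n+1\leq2n-1$, an ambient isotopy of~$X$
moves~$X_c$ into $\inte W$. Pulling back the smooth structure along this isotopy
gives a concordance of smooth structures on $\inte X_c$. In dimension at
least~$5$, concordant structures are isotopic \cite[Essay~I, Theorem~4.1]{KS}.
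So there is a smooth open embedding $s\colon X\to\inte W$ which is homotopic
in~$X$ to the identity.

The map~$s$ is bijective on~$\pi_1$ and on $H_q(\,\cdot\,;\ZZ\Pi)$ for
$q\leq n$. In degree $n+1$ it is an isomorphism onto a complement of the kernel
in the statement. Higher homology groups of $X$ and~$X'$ vanish. Hence the
embedding $\Psi s\colon X\to X'$ is a homotopy equivalence.

Use it to regard $X_c$ as a subset of the interior of a large sublevel
set~$X_c'$, and put $K=X_c'-\inte X_c$. Turning handles upside down, we obtain
$X_c$ from~$\partial X_c$, and $X_c'$ from either $K$ or~$\partial X_c'$, by
attaching handles of index at least $n+1\geq3$. So both ends of~$K$ have the
same fundamental group as~$K$. By excision $H_*(K,\partial X_c;\ZZ\Pi)=0$, and
by duality the same holds for the other end. Thus $K$~is an $h$-cobordism of
dimension at least~$6$. Such a cobordism, with one end removed, is the product
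of the other end with $[0,1)$~\cite{St}. Therefore $\inte X_c'$ is diffeomorphic
to $\inte X_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:B}}

We construct $W$, $W'$ and~$\Psi$ as in Lemma~\ref{l:engulf}.

\paragraph{The parameter plane.}
Compose~$t$ with an orientation preserving diffeomorphism of~$\CC$ fixing~$0$,
one for~$V$ and one for~$V'$, so as to have the following common picture. The
disk $Q=\{|t|\leq2\}$ contains no special value. Disjoint half-disks~$H_i$ are
attached to~$Q$ from outside, with $t_i\in\inte H_i$. The loop~$\gamma_i$ is
homotopic to the loop made of two radii of~$Q$ and the outer arc of~$H_i$. Near
$Q\cup\bigcup H_i$ the connections are defined, except above the~$t_i$, and are
trivial on $B$ and~$B'$.

In~$H_i$ choose nested half-disks $H_{i1},\dots,H_{ir}$ about~$t_i$, with bases
$[p_{ik},q_{ik}]\subset\partial Q$ and with disjoint outer arcs~$c_{ik}$ running
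from $p_{ik}$ to~$q_{ik}$. Radial transport identifies $Y_Q$ with $Y_0\times Q$
and $Y_Q'$ with $Y_0'\times Q$. Transport along~$c_{ik}$ then becomes a
monodromy~$h_{ik}$ of~$Y_0$, or $h_{ik}'$ of~$Y_0'$, associated with the $i$-th
loop.

\paragraph{The cores of the handles.}
Outside a compact set $\alpha_k$~lies in~$B$. There the proper embeddings
$\phi h_{ik}\alpha_k$ and $h_{ik}'\phi\alpha_k$ both agree with $\phi\alpha_k$.
The hypothesis gives, on a large disk of~$\RR^n$,
\[
 \delta(\phi h_{ik}\alpha_k,\phi\alpha_k)=\phi_\#\Ww_i[\alpha_k]
 =\Ww_i'[\phi\alpha_k]=\delta(h_{ik}'\phi\alpha_k,\phi\alpha_k).
\]
So they are homotopic with compact support. Lemma~\ref{l:conc} gives a
concordance~$b_{ik}$ from the first to the second.

The maps $\phi\alpha_k$ are proper and have disjoint images. We can therefore
choose a round disk $\Theta\subset\RR^n$ so large that each~$b_{ik}$ is a
product outside a compact part of $\inte\Theta$, and that the projection
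to~$Y_0'$ of the image of this part misses all the spheres
$\phi\alpha_l(\partial\Theta)$. We also require
$\alpha_k(\RR^n-\inte\Theta)\subset B$.

Let $e_{ik}\subset Y$ be the union of the transport of $\alpha_k(\Theta)$
along~$c_{ik}$ and of $\alpha_k(\partial\Theta)\times H_{ik}$. It is an embedded
$(n+1)$-disk. Its boundary is the sphere
\[
 S_{ik}=\bigl(\alpha_k(\Theta)\times p_{ik}\bigr)\cup
 \bigl(\alpha_k(\partial\Theta)\times[p_{ik},q_{ik}]\bigr)\cup
 \bigl(h_{ik}\alpha_k(\Theta)\times q_{ik}\bigr)\subset Y_0\times\partial Q.
\]
These disks are disjoint, because the~$\alpha_k$ are disjoint and transport is
injective and fixes~$B$. Define $e_{ik}'$ and~$S_{ik}'$ in~$Y'$ in the same way,
from~$\phi\alpha_k$. Corners occur only in the product of a collar
of~$\partial\Theta$ with the plane, and we round them in the same way for $V$
and~$V'$.

The spheres $(\phi\times\id)(S_{ik})$ and~$S_{ik}'$ differ only above~$q_{ik}$.
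Identify the factor~$\RR$ of Lemma~\ref{l:conc} with a short arc of~$\partial Q$
about~$q_{ik}$, and $[0,1]$ with the interval of radii $[1,2]$. Extending
$b_{ik}$ by a product, we get a cylinder in $Y_0'\times\{1\leq|t|\leq2\}$ which
joins the first sphere, placed at radius~$1$, to the second at radius~$2$. By
the choice of~$\Theta$ these cylinders are embedded and disjoint.

Let $\lambda>0$ be small. Prolong $e_{ik}$ radially down to $|t|=\lambda$ and
call the result~$E_{ik}$. Prolong $e_{ik}'$ by the cylinder, then radially down
to $|t|=\lambda$, and call the result~$E_{ik}'$. We now have two families of
disjoint smooth disks whose parametrized boundaries correspond under
$\phi\times\id$. Modulo $Y_Q$ and~$Y_Q'$, which retract onto $Y_0$ and~$Y_0'$,
they represent $\tau_i[\alpha_k]$ and $\tau_i'\phi_*[\alpha_k]$.

\paragraph{The framings.}
The disks $E_{ik}$ and~$E_{ik}'$ lie in $\CC^n\times H$, where
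$H\subset\{|t|\geq\lambda\}$ is a region diffeomorphic to a half-plane and
bounded by an open arc~$J$ of the circle $|t|=\lambda$. The trivialization
of~$Y_Q$ gives an embedding $Y_0\times J\to\CC^n\times J$. The map
$\phi\times\id$ followed by the trivialization of~$Y_Q'$ gives another. Both are
isotopic to the inclusion: one shrinks the radius and, for the second, then uses
the isotopy~$\phi_s$. By isotopy extension and Lemma~\ref{l:frame},
$\phi\times\id$ carries the normal framing of~$\partial E_{ik}$ induced
by~$E_{ik}$ to that of~$\partial E_{ik}'$ induced by~$E_{ik}'$, up to homotopy.

\paragraph{The handlebodies.}
Let $K\subset Y_0$ be a compact set whose interior contains the projections of
all the~$S_{ik}$. Let $F_c\subset F$ be a compact submanifold of codimension
zero, containing~$K$ in its interior, whose inclusion is a homotopy equivalence.

The normal bundle of~$F$ in~$X$ is trivialized over~$Y_0$ by
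$\partial/\partial t$, and this section vanishes transversally along~$A$. Its
relative Euler class in $H^2(F,Y_0;\ZZ)$ is thus the Thom class of~$A$, which is
preserved by the admissible map~$\phi$. Hence $\phi$~lifts to an isomorphism of
oriented normal bundles which respects the trivializations near~$K$. It follows
that, for small~$\lambda$, there are thin closed tubular neighbourhoods $W_0$
of~$F_c$ and $W_0'$ of~$\phi(F_c)$, and a diffeomorphism between them, which
above~$K$ is
\[
 \phi\times\id\colon K\times\{|t|\leq\lambda\}\longrightarrow
 \phi(K)\times\{|t|\leq\lambda\}.
\]
The disks $E_{ik}$ and~$E_{ik}'$ meet $W_0$ and~$W_0'$ only along their
boundaries. Let $W$ and~$W'$ be obtained by adding thin handles with these
cores. The framed attaching spheres correspond, so the diffeomorphism extends to
$\Psi\colon W\to W'$.

\paragraph{Conclusion.}
The module $H_{n+1}(W,F_c;\ZZ\Pi)$ is free on the~$E_{ik}$. We identify it with
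$(\ZZ\Pi\otimes_\Lambda\Cc)^N$ by sending $E_{ik}$ to $[\alpha_k]$ in the $i$-th
summand. By Theorem~\ref{t:A}, its map to $H_{n+1}(X,F;\ZZ\Pi)=P$ is induced by
$\bigoplus\Ww_i$, and hence is onto. Together with Claim~\ref{c:cells} this
shows that $(X,W)$ is $(n+1)$-connected. The same holds for $(X',W')$.

Under these identifications $\Psi_*$~is $\bigoplus\phi_*$. As $\phi$~conjugates
the~$\Ww_i$, it also conjugates the~$T_i$ and~$\rho$. So $\Psi_*$~matches the
kernels of the maps to $P$ and~$P'$. Finally $H_{n+1}(F;\ZZ\Pi)=0$, because
$F$~is affine of dimension~$n$. Thus $H_{n+1}(X;\ZZ\Pi)$ injects into~$P$, and
likewise for~$X'$. The kernels of Lemma~\ref{l:engulf} therefore correspond
under~$\Psi$, and that lemma completes the proof.\qed

\begin{rem}
The condition on $n$ or~$\Gamma$ was used only in Lemma~\ref{l:conc}. For $n=1$,
the counterpart of Theorem~\ref{t:A}~(i) is the theorem of~\cite{Li86}, and
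those of Theorem~\ref{t:B} are the theorems of~\cite{KT,Car}. Our arguments do
not cover that case, since they use $\pi_1(Y_0)=\pi_1(Y)$ and the Whitney trick.
Unlike \cite{KT,Car}, we describe the complement only, and not the pair
$(\PP^{n+1},V)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMM} J.~Brian\c con, Ph.~Maisonobe, M.~Merle, Localisation de
syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom,
Invent. Math. 117 (1994), 531--550.

\bibitem{Car} J.~Carmona Ruber, Monodrom\'ia de trenzas de curvas algebraicas
planas, Thesis, Universidad de Zaragoza, 2003.

\bibitem{Ch96} D.~Ch\'eniot, Vanishing cycles in a pencil of hyperplane sections
of a non-singular quasi-projective variety, Proc. London Math. Soc. (3) 72
(1996), 515--544.

\bibitem{CE} D.~Ch\'eniot, C.~Eyral, Homotopical variations and high-dimensional
Zariski-van Kampen theorems, Trans. Amer. Math. Soc. 358 (2006), 1--10. Section
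numbers refer to arXiv:math/0204176.

\bibitem{CL} D.~Ch\'eniot, A.~Libgober, Zariski-van Kampen theorem for higher
homotopy groups, J. Inst. Math. Jussieu 2 (2003), 495--527; arXiv:math/0203019.

\bibitem{DP} A.~Dimca, \c S.~Papadima, Hypersurface complements, Milnor fibers
and higher homotopy groups of arrangements, Ann. of Math. 158 (2003), 473--507.

\bibitem{FM} S.~Friedl, L.~Maxim, Twisted Novikov homology of complex
hypersurface complements, arXiv:1602.04943.

\bibitem{Hae} A.~Haefliger, Plongements diff\'erentiables de vari\'et\'es dans
vari\'et\'es, Comment. Math. Helv. 36 (1961), 47--82.

\bibitem{Ha26} H.~A.~Hamm, Semi-local Zariski-van Kampen theorems,
arXiv:2611.32880.

\bibitem{KS} R.~Kirby, L.~Siebenmann, Foundational essays on topological
manifolds, smoothings, and triangulations, Ann. of Math. Studies 88, Princeton,
1977.

\bibitem{KP} T.~Kohno, A.~Pajitnov, Circle-valued Morse theory for complex
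hyperplane arrangements, arXiv:1101.0437.

\bibitem{KT} Vik.~S.~Kulikov, M.~Teicher, Braid monodromy factorizations and
diffeomorphism types, Izv. Math. 64 (2000), 311--341.

\bibitem{Li86} A.~Libgober, On the homotopy type of the complement to plane
algebraic curves, J. Reine Angew. Math. 367 (1986), 103--114.

\bibitem{Li94} A.~Libgober, Homotopy groups of the complements to singular
hypersurfaces,~II, Ann. of Math. 139 (1994), 117--144.

\bibitem{Mi} J.~Milnor, Singular points of complex hypersurfaces, Ann. of Math.
Studies 61, Princeton, 1968.

\bibitem{Pa} A.~Parusi\'nski, Limits of tangent spaces to fibres and the $w_f$
condition, Duke Math. J. 72 (1993), 99--108.

\bibitem{Ru} T.~B.~Rushing, Topological embeddings, Academic Press, 1973.

\bibitem{ST} R.~Schneiderman, P.~Teichner, Homotopy versus isotopy: spheres with
duals in $4$-manifolds, Duke Math. J. 171 (2022), 273--325.

\bibitem{St} J.~Stallings, On infinite processes leading to differentiability in
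the complement of a point, in: Differential and combinatorial topology,
Princeton, 1965, 245--254.

\bibitem{Ti} M.~Tib\u ar, The Zariski-Lefschetz principle for higher homotopy
groups of nongeneric pencils, arXiv:math/0207108.

\bibitem{Wa} C.~T.~C.~Wall, Surgery on compact manifolds, 2nd ed., Amer. Math.
Soc., 1999.

\end{thebibliography}

\end{document}
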